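\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Gr}{Gr}
\def\A{\mathbb{A}}
\def\LL{\mathbb{L}}
\def\Z{\mathbb{Z}}
\def\Gm{\mathbb{G}_m}
\def\cN{\mathcal{N}}
\def\fM{\mathfrak{M}}

\newcounter{pg}
\newcommand{\pg}{\par\bigskip\noindent\refstepcounter{pg}\textbf{\thepg. }}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\renewcommand{\thetheorem}{\thepg}
\renewcommand{\thelemma}{\thepg}
\renewcommand{\theproposition}{\thepg}
\renewcommand{\thecorollary}{\thepg}
\renewcommand{\theremark}{\thepg}

\title{Cells of indecomposable representations of quivers}
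\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Roiter's article on marked quivers [1] ends with the suggestion that, even
for a wild matrix problem, the indecomposables of each dimension are
described by finitely many affine spaces. For quivers the precise form of
this idea is the third conjecture of Kac [2]. Let
$a_\alpha(q)=\sum c_iq^i$ count the absolutely indecomposable
representations of dimension vector $\alpha$ over $\mathbb{F}_q$. The
conjecture says that the isoclasses of indecomposables fall into affine
cells, $c_i$ of them of dimension $i$.

These isoclasses form only a constructible set, so we read the conjecture up
to piecewise isomorphism. We prove it in this form, in characteristic zero,
for every quiver and every $\alpha$ having a coordinate equal to $1$. For
every indivisible $\alpha$ we prove that it holds after one affine space is
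added to both sides (Theorem~9). We have not been able to remove this extra
cell in general, and we do not treat divisible $\alpha$.

In Sections 2--5 we compare the set of all indecomposables with a smooth
variety of stable graded modules over the preprojective algebra. In Sections
6--8 we study this variety. Earlier work is discussed in the Appendix.

Quivers may have loops and oriented cycles. We write $\chi_Q$ for the Euler
form of $Q$ and $|\alpha|$ for the sum of the coordinates of $\alpha$. A
vector is {\it indivisible} if its coordinates have greatest common divisor
$1$.

\pg Let $k$ be an algebraically closed field of characteristic $0$ and
$\Omega$ an algebraically closed extension of infinite transcendence degree.
The letter $K$ denotes an intermediate field, finitely generated over $k$.
Unless otherwise stated, points, vector spaces and modules are taken over
$\Omega$.

A {\it $K$-set} is a constructible subset of a $K$-variety, and a map of
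$K$-sets is a map whose graph is a $K$-set. In characteristic $0$ a bijective
map is a {\it piecewise isomorphism}: its source and target can be cut into
finitely many locally closed pieces on which it is an isomorphism. We then
write $X\cong Y$. Disjoint union is denoted by $X+Y$, and the field of
definition of a point $x$ by $K(x)$. The quotient of a $K$-set by a
constructible equivalence relation is a $K$-set [3]. In particular, the
isoclasses of indecomposable representations of $Q$ of dimension vector
$\alpha$ form a $k$-set $\ind_\alpha Q$.

We use three weaker relations.
\begin{itemize}\itemsep0mm
\item $X\equiv_eY$ means that $X+Z\cong Y+Z$ for some $Z$ with $\dim Z\le e$.
\item $X\equiv Y$ means that $X\equiv_eY$ for some $e$. This is equality in
the Grothendieck ring $K_0(\mathrm{Var}_K)$. It implies $\dim X=\dim Y$, as
the virtual Poincar\'e polynomial shows.
\item $X\sim Y$ means that $X\equiv_eY$ with $e<\dim X$, or that both sets
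are empty.
\end{itemize}
If $X$ and $Y$ map to a third $K$-set, each of the relations $\cong$, $\sim$,
$\equiv$ may be checked on the fibres, the fibre over $b$ being regarded as a
$K(b)$-set. Indeed, any set or map constructed at a generic point extends to
an open subset, and noetherian induction applies. We use this principle
freely.

We say that $Z$ is {\it dominated} by $Y$ if $\dim Z\le\dim Y$ and each
component of $Z$ of dimension $\dim Y$ is birational to a component of $Y$.

\begin{lemma}
1) If $X+Z\cong Y+Z$ and $Z$ is dominated by $Y$, then $X\sim Y$.

2) If $X\sim Y$ over $k$ and $Y\supset\A^e$, where $e=\dim Y$, then
$X\cong Y$.
\end{lemma}
\begin{proof}
Let $f:X+Z\to Y+Z$ be a bijection.

1) Let $O$ be a small open subset of a component of $Z$ of dimension
$\dim Y$. Composing $f$, if necessary, with the exchange of $O$ and an
isomorphic subset of $Y$, we may assume that $f(O)\cap O=\varnothing$. Now
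compose $f$ with the involution of $Y+Z$ that exchanges $O$ and $f(O)$ by
means of $f$. The result is the identity on $O$, so $O$ may be removed from
$Z$. Repeat this for the other components.

2) Let $\dim Z<e$. Then $f$ maps some $O'\subset X$ onto a dense open
$O\subset\A^e$, so $(X\setminus O')+Z\cong(Y\setminus O)+Z$. It is enough to
embed $Z$ in $O$. Each component of $Z$ is birational to a proper subvariety
of $\A^e$. Using general translates we embed a dense open part of $Z$, and we
continue by induction on $\dim Z$.
\end{proof}

Let $\Phi$ be a construction on sets such that each point of $\Phi(X)$
involves at most $N$ points of $X$. Sorting the points of $\Phi(X+jZ)$ by the
copies of $Z$ which they involve, we see that the class of $\Phi(X+jZ)$ is a
combination of the $\binom ji$, $i\le N$. Hence
\begin{equation}
[\Phi(X)]=\sum_{j=1}^{N+1}(-1)^{j-1}\binom{N+1}{j}[\Phi(X+jZ)].
\end{equation}
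This holds in the Grothendieck group of any class of sets which contains
these values and is closed under sums and subsets. In particular
$X+Z\cong Y+Z$ implies $[\Phi(X)]=[\Phi(Y)]$ in such a group.

For example, consider products $\prod X_t$ indexed by a finite $K$-set, that
is, Weil restrictions. By (1) and Lemma~1 they preserve $\sim$. Also, if
$X_t\equiv_{e_t}Y_t$ and $\dim X_t\le e_t$, then
$\prod X_t\equiv_e\prod Y_t$ with $e=\sum e_t$.

\pg A {\it problem} is a pair $(E,V)$, where $E$ is a finite dimensional
algebra and $V$ a finite dimensional $E$-bimodule. The group $E^\times$ acts
on $V$ by conjugation. An element is {\it indecomposable} if its centralizer
in $E$ is local. We denote the set of orbits of indecomposable elements by
$\ind(E,V)$. The {\it dual} problem is $(E,V^*)$.

Our problems will be defined over $K$ only up to inner automorphisms. A
{\it $K$-form} of $(E,V)$ is an extension
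$$1\to E^\times\to G\to\Aut(\Omega/K)\to1$$
with a semilinear action of $G$ on $E$ and $V$ which preserves products and
extends conjugation. We require that over some finite extension of $K$ it be
split by a model of $(E,V)$. Then $\ind(E,V)$ and $\ind(E,V^*)$ are
$K$-sets. The typical $G$ is the group of all semilinear automorphisms of a
module whose isoclass is defined over $K$.

A problem is {\it one-sided} if $E$ acts on one side of $V$ through a
homomorphism $E\to\Omega$. It is {\it coprime} if there are $E$-modules, with
compatible semilinear actions of $G$, whose dimensions have greatest common
divisor $1$.

A {\it layer} of $(E,V)$ is a problem $(E'/\rad E',L)$ of the following kind:
$E'$ is a unital subalgebra of $E$; $L$ is a subquotient of the
$E'$-bimodule $V$; a form over some $K'\supset K$ is induced by a subgroup of
$G$; and $L$ has no proper nonzero invariant subbimodule. Layers of one-sided
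problems are one-sided. Layers of coprime problems are coprime (pass to the
factors of the radical filtration). In passing to a layer, neither
$\dim E/\rad E$ nor the maximal dimension of a simple module increases.

\begin{proposition}
Let $\approx$ be one of the relations $\sim$, $\equiv$. If the statement
$\ind(E,V)\approx\ind(E,V^*)$ holds for all layers of a problem, then it
holds for the problem itself.
\end{proposition}
\begin{proof}
For a subbimodule $V'\subset V$ consider pairs $(v+V',\xi|_{V'})$, where
$v\in V$, $\xi\in V^*$. The centralizer of such a pair consists of the $e$
with $[e,v]\in V'$ and $[e,\xi]|_{V'}=0$. Call the pair {\it good} if its
centralizer is local and $\xi([e,v])=0$ for all $e$ in it. Since
$\xi([e,v])=-[e,\xi](v)$, this does not depend on the representatives. Let
$I(V')$ be the set of orbits of good pairs. Then $I(0)=\ind(E,V)$ and
$I(V)=\ind(E,V^*)$.

We prove a more general statement. Let $V_1\subset V_2$ be $G$-invariant
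subbimodules, and let $v_0+V_2$ and $\xi_0|_{V_1}$ be fixed by $G$. For
$V_1\subset V'\subset V_2$ keep in $I(V')$ only the pairs which induce these
two elements. We show that $I(V_1)\approx I(V_2)$ by induction on the
dimension of $L=V_2/V_1$.

Suppose there is an invariant $V'$ strictly between $V_1$ and $V_2$. Both
$I(V_1)$ and $I(V')$ map to the set of orbits of pairs $(v+V',\xi|_{V_1})$.
The fibres over a point $b$ are sets of the same kind, with $V_2$, $K$, $E$,
$G$ replaced by $V'$, $K(b)$, and the centralizer and stabilizer of a
representative of $b$. So $I(V_1)\approx I(V')$ by induction. In the same way
$I(V')\approx I(V_2)$.

Suppose there is no such $V'$. Then $J=\rad E$ annihilates $L$ on both sides.
Write $E=E_0\oplus J$ with $E_0$ semisimple, and choose $v_0$, $\xi_0$
commuting with $E_0$. For $j\in J$ put
$$p(j)=[j,v_0]\in L,\qquad p'(j)=[j,\xi_0]\in L^*,\qquad
t(j)=\xi_0([j,v_0]).$$
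The maps $p$, $p'$ are $G$-equivariant homomorphisms of bimodules, so each is
zero or surjective. Write $e=e_0+j$. The pairs for $V_1$ are given by
$v=v_0+l$ with $l\in L$, and those for $V_2$ by $\xi=\xi_0+\lambda$ with
$\lambda\in L^*$. Their centralizers and the conditions imposed on them are
$$\begin{array}{lll}
V_1: & [e_0,l]+p(j)=0, & t(j)=p'(j)(l);\\
V_2: & [e_0,\lambda]+p'(j)=0,\quad & t(j)=-\lambda(p(j)).
\end{array}$$
If $t\ne0$ on $\ker p\cap\ker p'$, both sets are empty. Assume that $t=0$
there.

a) Let $p=p'=0$. Then the two sets are $\ind(E/J,L)$ and $\ind(E/J,L^*)$.
This identification can be made over $K$, since the $E^\times$-fixed pairs
form an affine space over $K$ and we may take a $K$-point of it as origin.
The hypothesis applies.

b) Let $p$ be surjective; the case of $p'$ is symmetric. We claim that both
sets are points if $E$ is local, and empty otherwise. The group $1+J$ acts
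transitively on the elements $l$, and the centralizer of $l=0$ is
$E_0\oplus\ker p$. It is local exactly when $E$ is. In that case a good $l$
exists, because $t|_{\ker p}$ factors through $p'$. This proves the claim for
$I(V_1)$, and also for $I(V_2)$ if $p'$ is surjective. If $p'=0$, the
condition $t=-\lambda p$ has exactly one solution $\lambda$. Being unique, it
is fixed by $E^\times$, so its centralizer is $E$.
\end{proof}

\pg Over an algebraically closed field a layer is compared with its dual by
transposing matrices. Over $K$ this replaces central simple algebras by their
opposites, and another argument is needed.

\begin{lemma}
Let $\dim W=n$ and $\End W=A\otimes_K\Omega$, where $A$ is a central simple
$K$-algebra. Then $\Gr(r,W)\sim\Gr(n-r,W)$ over $K$.
\end{lemma}

\begin{proposition}
For a one-sided problem with a $K$-form, $\ind(E,V)\sim\ind(E,V^*)$.
\end{proposition}

\begin{proof}[Proof of both statements]
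We first show that the lemma for all $r\le m$ implies the proposition when
the simple $E$-modules have dimension at most $m$. By Proposition~2 we may
assume that $E$ is semisimple. Let $P_x$ be its simple modules, $P_o$ being
the given homomorphism $E\to\Omega$. Then $V=\bigoplus P_x\otimes W_x$. The
algebra $\prod\End W_x$ is defined over $K$, since $E^\times$ acts trivially
on it. An element of $V$ is a family of maps $P_x^*\to W_x$, and it is
indecomposable exactly when these are injective for $x\ne o$. So
$$\ind(E,V)=W_o\times\prod_{x\ne o}\Gr(\dim P_x,W_x).$$
For $V^*$ the spaces $W_x$ are replaced by their duals, and products preserve
$\sim$.

We turn to the lemma. Choose $z\in A$ with $n$ distinct eigenvalues. A
{\it chain} is a sequence of subspaces $U_i\subset W$, $i\in\Z$, with
$U_i+zU_i\subset U_{i+1}$. Its {\it type} $\nu$ and {\it cotype} $\nu^*$ are
$$\nu_i=\dim U_i/(U_{i-1}+zU_{i-1}),\qquad
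\nu_i^*=\dim (U_{i+1}\cap z^{-1}U_{i+1})/U_i.$$
Put $\deg\nu=\sum i\nu_i$, and call $\nu$ {\it concentrated} if only one
$\nu_i$ is nonzero. Let $P(\nu)$ be the set of chains of type $\nu$ with
$U_i=0$ for $i\ll0$. Let $P^*(\nu)$ be the set of chains of cotype $\nu$ with
$U_i=W$ for $i\gg0$. A chain going from $0$ to $W$ is {\it full}.

a) Chains are the graded submodules of $\widehat W=\bigoplus_{i\in\Z}W$ over
the polynomial ring in two variables, which act as $1$ and $z$. Let $\Lambda$
be the free graded module with $\nu_i$ generators of degree $i$. Consider the
one-sided problem $E=\Omega\times\End\Lambda$, $V=\Hom(\Lambda,\widehat W)$.
Its indecomposable elements are the projective covers of their images, so
$\ind(E,V)=P(\nu)$. Dually, $V^*$ consists of the maps from $\widehat W$ to
the injective hull of the top of $\Lambda$, and taking kernels gives
$\ind(E,V^*)=P^*(\nu)$. If $\nu$ is concentrated and $|\nu|=r$, these sets
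are $\Gr(r,W)$ and $\Gr(n-r,W)$.

b) For a full chain put $g_i=\dim U_i/U_{i-1}$. The equality
$\dim(U_i+zU_i)=2\dim U_i-\dim(U_i\cap z^{-1}U_i)$ gives
$\nu_{i+1}-\nu^*_{i-1}=g_{i+1}-g_i$. With $r=|\nu|$ it follows that
\begin{equation}
|\nu^*|=r,\qquad \deg\nu^*=\deg\nu+n-2r,\qquad g_i\le\sum_{j\le i}\nu_j.
\end{equation}
The full chains with given $g$ form a variety of dimension $\sum g_ig_{i+1}$.
This is the dimension formula for regular semisimple Hessenberg varieties
[4], applied to the preimage in the variety of complete flags. If
$\rho=\max g_i$, then $\sum g_ig_{i+1}\le\rho(n-\rho)$: in each product
replace by $\rho$ the factor nearer to a fixed maximum. So the dimension is
at most
$$b(r,n)=\max_{0\le\rho\le r}\rho(n-\rho).$$
Suppose that $r\le n/2$ and the dimension equals $b(r,n)=r(n-r)$. If $i$ is
the first index with $g_i=r$, equality forces $U_{i-2}=0$. Then
$\nu_{i-1}+\nu_i=r$ by (2). If moreover $r$ divides $\deg\nu$, then $\nu$ is
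concentrated.

c) A full chain is {\it connected} if it is not a direct sum of chains in two
nonzero $z$-invariant subspaces. Each full chain is uniquely a sum of
connected ones: take the primitive idempotents of the algebra of polynomials
in $z$ which preserve it. If $g_i=0$, then $U_i$ is $z$-invariant and splits
the chain. So only finitely many $g$, up to shift, occur for connected
chains.

Let $C(\nu)$ and $C^*(\nu)$ be the sets of connected full chains of type
$\nu$ and of cotype $\nu$. Then $P(\nu)$ is a union of products
$\prod_jC(\nu^j)$, formed in independent nonzero invariant subspaces $W^j$,
with $\sum\nu^j=\nu$. The set $P^*(\nu)$ is the same union with $C^*$ in
place of $C$. Write $P(\nu)=C(\nu)+R(\nu)$ and $P^*(\nu)=C^*(\nu)+R^*(\nu)$.
For the products in $R(\nu)$ put $r_j=|\nu^j|\ge1$ and $n_j=\dim W^j<n$.
Choosing maximizers $\rho_j\le n_j/2$, we see that
$\sum b(r_j,n_j)\le b(r,n)$, with strict inequality if $r\le n/2$.

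d) By lexicographic induction on $(r,n)$, over all fields $K$, we prove the
lemma together with the relations
\begin{equation}
C(\nu)\equiv_{b(r,n)}C^*(\nu)\qquad(|\nu|=r).
\end{equation}
The case $r=0$ is trivial. By c) and induction, $R(\nu)\equiv_eR^*(\nu)$ and
$\dim R(\nu)\le e$. Here $e=b(r,n)$ in general, and we can take $e=b(r,n)-1$
if $r\le n/2$. So (3) follows from $P(\nu)\sim P^*(\nu)$. For
nonconcentrated $\nu$ the latter holds by a) and induction. For concentrated
$\nu$ it is the lemma. It remains to prove the lemma, and by symmetry we may
assume that $r\le n/2$.

Put $e=r(n-r)-1$. We have just seen that $C(\nu)\equiv_eC^*(\nu)$ for
nonconcentrated $\nu$. For $j\in\Z/r$ let $C_j$ be the sum of the $C(\nu)$
with $|\nu|=r$ and $\deg\nu\in j$, where $\nu$ is taken up to shift. Define
$C_j^*$ in the same way. By (2), $C_j\cong C^*_{j+n}$. If $j\ne0$, no $\nu$
is concentrated, so $C_j\equiv_eC_j^*$. Therefore
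$$C_0\cong C_n^*\equiv_eC_n\cong C^*_{2n}\equiv_e\cdots\cong C_0^*,$$
where we stop at the first multiple of $n$ divisible by $r$. By b), the
nonconcentrated terms of $C_0$ have dimension at most $e$, so they can be
cancelled. Thus $C(\nu)\equiv_eC^*(\nu)$ for concentrated $\nu$. Adding
$R(\nu)$ and $R^*(\nu)$ we obtain the lemma.
\end{proof}

\pg Let $\Pi$ be the preprojective algebra of $Q$. It is generated by the
arrows $a$ and reversed arrows $a^*$, with the relation $\sum[a,a^*]=0$. We
put $\deg a=0$, $\deg a^*=1$ and consider finite dimensional graded modules
$M=\bigoplus M_{i,n}$, where $i$ is a vertex and $n\in\Z$. Let $M^+$ be the
shift with $M^+_{i,n}=M_{i,n-1}$.

The generators and the relation give the standard three-term complex [5] for
a pair $M$, $N$. Its cohomology consists of $\Hom(M,N)$, $\Ext^1(M,N)$ and a
space containing $\Ext^2(M,N)$. The trace pairing identifies its dual with
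the complex for $N$, $M^+$. Hence
\begin{equation}
\Ext^1(M,N)^*=\Ext^1(N,M^+),\qquad \Ext^2(M,N)\subset\Hom(N,M^+)^*.
\end{equation}
We denote the Euler characteristic of the complex by $\chi(M,N)$. It is
bilinear in the graded dimension vectors.

For a real linear function $\theta$ of dimension vectors, a module $M$ is
{\it $\theta$-semistable} if $\theta(M)=0$ and $\theta\le0$ on its
submodules. These modules form an abelian category, whose simple objects are
called {\it $\theta$-stable} [6]. We call $\theta$ {\it decreasing} if
$\theta_{i,n}>\theta_{i,n+1}$ for all $i$, $n$. In that case
$\Hom(N,M^+)=0$ for $\theta$-semistable $M$, $N$. Indeed, a nonzero image
would have $\theta\ge0$ as a quotient of $N$, and so $\theta>0$ when shifted
down into $M$. Thus for decreasing $\theta$ the semistable modules satisfy
\begin{equation}
\Ext^2=0,\qquad \dim\Hom-\dim\Ext^1=\chi .
\end{equation}

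Let $\alpha$ be indivisible. Choose rational numbers $\eta_i\ge0$ which are
{\it generic}, in the sense that
$\eta(\gamma)/|\gamma|\ne\eta(\alpha)/|\alpha|$ for $0<\gamma<\alpha$. Put
$\theta_{i,n}=\eta_i-\eta(\alpha)/|\alpha|$. We denote by $F_\alpha$ the
variety of $\theta$-stable graded modules of total dimension vector $\alpha$,
up to isomorphism and shift. It is a finite union of moduli spaces
$F(\beta)$, indexed by graded dimension vectors. For each $\beta$ we can make
$\theta$ decreasing by a small perturbation which does not change stability.
So $F(\beta)$ is empty or smooth of dimension $1-\chi(\beta,\beta)$. It is
projective if $Q$ has no oriented cycles.

For $s\ge0$ define the slope
$$\mu_s(M)=\frac1{\dim M}\sum_{i,n}\Bigl(n+\frac12+s\eta_i\Bigr)\dim M_{i,n}.$$
By the slopes of a module we mean those of its Harder--Narasimhan factors. A
{\it step} is a problem
$$\bigl(\End N\times\End N',\ \Ext^1(N,N')\bigr),$$
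where $N\oplus N'$ has total dimension vector $\alpha$ and, for some $s$, the
only slope of $N$ is $0$ and the slopes of $N'$ lie in $(0,1)$. It has a
natural form over the field of definition of the pair of isoclasses.

\begin{proposition}
Let $\approx$ be $\sim$ or $\equiv$. If $\ind(E,V)\approx\ind(E,V^*)$ for all
steps, then $\ind_\alpha Q\approx F_\alpha$.
\end{proposition}
\begin{proof}
Let $H(s)$ and $H'(s)$ be the sets of indecomposable graded modules of total
dimension vector $\alpha$ whose slopes lie in $[0,1)$ and in $(0,1]$
respectively. The degrees of an indecomposable module lie in an interval of
length less than $|\alpha|$. So for bounded $s$ only finitely many dimension
vectors occur. Since $\mu_s$ is nondecreasing in $s$, for small
$\varepsilon>0$ we have $H(s+\varepsilon)=H(s)$ and
$H'(s-\varepsilon)=H'(s)$.

A module with slopes in $[0,1)$ is canonically an extension
$0\to N'\to M\to N\to0$, with $N$, $N'$ as in a step. Its endomorphism
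algebra maps, with nilpotent kernel, onto the centralizer of the extension
class. So the fibre of $H(s)$ over $(N,N')$ is $\ind(E,V)$ for this step. A
module with slopes in $(0,1]$ is canonically an extension
$0\to N^+\to M\to N'\to0$. By (4) the fibre of $H'(s)$ is $\ind(E,V^*)$. Thus
$H(s)\approx H'(s)$, and the class of $H(s)$ under $\approx$ is independent
of $s$.

The part of highest degree of a module is a submodule, and the part of lowest
degree is a quotient. Hence the modules in $H(0)$ are those concentrated in
degree $0$, and $H(0)=\ind_\alpha Q$. For $M$ indecomposable and
$0\ne M'\subset M$, the difference $\mu_s(M')-\mu_s(M)$ equals
$s\theta(M')/\dim M'$ up to a bounded term. So for large $s$ the set $H(s)$
consists of the $\theta$-stable modules of slope in $[0,1)$, and
$H(s)\cong F_\alpha$.
\end{proof}

\begin{corollary}
If $\alpha_o=1$ and $\eta$ is the indicator function of the vertex $o$, then
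$\ind_\alpha Q\sim F_\alpha$.
\end{corollary}
\begin{proof}
This $\eta$ is generic. A $\mu_s$-stable module vanishing at $o$ is
concentrated in one degree, so its slope is not an integer. Hence in a step
every stable factor of $N$ is nonzero at $o$. So $N$ is stable,
$\End N=\Omega$, and Proposition~3 applies.
\end{proof}

\pg For general indivisible $\alpha$ the steps are not one-sided. They are
coprime, as the spaces of $N\oplus N'$ at the vertices show.

We use the graded Grothendieck ring $\mathcal R$ of [7]. Its part of degree
$e$ is the Grothendieck group of $K$-sets of dimension at most $e$. Let $\LL$
and $\tau$ be the classes of the line and the point in degree $1$. Putting
$\tau=1$ gives $K_0(\mathrm{Var}_K)$. Burke [8] proved that, over any field
of characteristic $0$, the ring $\mathcal R$ has an involution which
exchanges $\LL$ and $\tau$ and fixes the class of each smooth projective
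variety of dimension $e$ in degree $e$.

\begin{proposition}
For a coprime problem, $\ind(E,V)\equiv\ind(E,V^*)$.
\end{proposition}
\begin{proof}
We use induction on $\dim E/\rad E$. By Proposition~2 we may assume that
$(E,V)$ is a layer. Then $V$ is the space of representations of a quiver
$\Delta$ with a dimension vector $m$.

Take a faithful $E$-module $R$ with a compatible action of $G$; one is
obtained by induction from a model over a finite extension. Then
$D=\End_GR$ is a semisimple $K$-algebra. By Galois descent
$V=\Hom_D(H\otimes_DR,R)$ for a $D$-bimodule $H$. So our problem concerns
modules over the tensor algebra $D\langle H\rangle$, and its dual concerns
modules over $D\langle H^*\rangle$. The preprojective algebra and its moduli
spaces thus acquire $K$-structures.

We may assume that $\Delta$ is connected. The group $G$ is transitive on the
ordered pairs of vertices joined by arrows, so it has one or two orbits of
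vertices. The sums of $m$ over these orbits have greatest common divisor $1$.
If there is one orbit, then $E=\Omega$, and both sets are vector spaces over
$K$ of the same dimension. Otherwise all arrows go from one orbit $\Delta_+$
to the other orbit $\Delta_-$. The indicator function $\eta$ of $\Delta_+$ is
then generic for $m$, and it is invariant. So the proof of Proposition~4
works over $K$.

The steps are coprime, and their algebras are subalgebras of $E$. The
inductive hypothesis applies unless the algebra is $E$ itself. In that case
$N$ and $N'$ are semisimple. An arrow $a$ changes the slope of a simple module
by $-s$, and $a^*$ changes it by $1+s$. Neither number lies in $(0,1)$, so
$\Ext^1(N,N')=0$ and there is nothing to prove. Hence $\ind(E,V)\equiv F$,
where $F=F_m$. In the same way $\ind(E,V^*)\equiv F'$, where $F'$ is formed
for the opposite quiver and $-\theta$. We show that
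$\delta=[F]-[F']\in K_0(\mathrm{Var}_K)$ is annihilated by a power of $\LL$,
and by a polynomial in $\LL$ with constant term $1$. This gives $\delta=0$.

a) Put $f=1-\chi_\Delta(m,m)$. Let $\mathcal X$ be the moduli space of
ungraded $\theta$-stable representations of dimension $m$ satisfying
$\sum[a,a^*]=u\theta$ for some scalar $u$. The map $u:\mathcal X\to\A^1$ is
smooth, with symplectic fibres of dimension $2f$ [9]. Let $\Gm$ multiply the
arrows $a^*$. All limits at $0$ exist, and the fixed locus is $F$.

The symplectic form and $u$ have weight $1$, so exactly $f+1$ tangent weights
are positive at each fixed point. By [10] the points tending to it form an
affine space $\A^{f+1}$. On this space $u$ is homogeneous of weight $1$ with
nonzero differential, so it is a coordinate. Thus $[u^{-1}(1)]=\LL^f[F]$. All
representations with $u=1$ are simple, so the same variety arises for $F'$.
Hence $\LL^f\delta=0$.

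b) Invert $\LL$ and all $\LL^i-\tau^i$ in $\mathcal R$. Then the general
linear groups become invertible, and a stack of modules of dimension at most
$e$ has a class of degree $e$. Let $\Theta$ be the convex set of decreasing
functions for which $\theta_{i,n}$ depends only on $n$ and the orbit of $i$.
For $\theta\in\Theta$ with $\theta(\beta)=0$, let $\fM_\theta(\beta)$ be the
stack of $\theta$-semistable graded modules of dimension vector $\beta$. By
(5) it is smooth of dimension $-\chi(\beta,\beta)$. Let $\fM'_\theta(\beta)$
be the corresponding stack for the opposite quiver, the vector
$(\beta_{i,-n})$ and the function $(-\theta_{i,-n})$. Over $\Omega$ the two
are related by transposition. We claim that their classes in degree
$-\chi(\beta,\beta)$ agree over the field of definition of $\beta$.

We use induction on $|\beta|$. For $\theta_1$ near $\theta$, the stack
$\fM_\theta(\beta)$ is the union of $\fM_{\theta_1}(\beta)$ and
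Harder--Narasimhan strata. By (5), the stratum of type
$(\beta_1,\dots,\beta_l)$ is an iterated vector bundle stack of rank
$-\sum_{i>j}\chi(\beta_i,\beta_j)$ over
$\prod\fM_{\theta_1-c_j}(\beta_j)$, for suitable constants $c_j$. The strata
of $\fM'_\theta(\beta)$ have the same description, with the same ranks. So
the difference of the two classes is locally constant in $\theta$, and hence
constant. If $\beta$ is supported over one orbit, all arrows act as zero and
the two stacks coincide. Otherwise we can choose $\theta$ positive at a sink
of the support of $\beta$, and then both stacks are empty. The claim follows.

For $\theta$ near the original one, the stacks are $\Gm$-gerbes over
$F(\beta)$ and over the corresponding part $F'(\beta)$ of $F'$. They carry
vector bundles of weight $1$ with coprime ranks, so the gerbes are trivial.
Therefore
$$p(\LL,\tau)\bigl([F(\beta)]-[F'(\beta)]\bigr)=0\quad\mbox{in }\mathcal R,$$
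where $p$ is a product of factors $\LL$ and $\LL^i-\tau^i$. Both varieties
are smooth and projective, of dimension equal to the degree of their classes.
Apply the involution and put $\tau=1$. We obtain the annihilator $p(1,\LL)$,
which has constant term $1$. It remains to sum over $\beta$.
\end{proof}

\begin{corollary}
For every indivisible $\alpha$ we have $\ind_\alpha Q\equiv F_\alpha$.
\end{corollary}

\pg To study $F_\alpha$ we vary $\theta$. Stable modules of divisible
dimension then appear, and we must record their Brauer classes. If
$\End M=\Omega$, some power of $M$ is defined over the field of definition of
the isoclass of $M$. Its endomorphism algebra there is central simple. The
class of this algebra is the {\it Brauer class} of $M$. Its index divides
every coordinate of the dimension vector.

A {\it system} is a $k$-set $S$ with two additional data. The first is a
constructible assignment of nonzero vectors $\gamma_x\in\mathbb{N}^I$ to its
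points, where $I$ is a finite set. The second is a family of Brauer classes
over the fields $k(x)$, given by Azumaya algebras on finitely many strata,
such that the index at $x$ divides all coordinates of $\gamma_x$.
Isomorphisms of systems must preserve both data. We always truncate systems,
keeping only vectors below a fixed bound.

A {\it weighted quiver} has an integer $\omega(a)$ on each arrow. An element
$t\in\Gm$ acts on its representations by multiplying $a$ by $t^{\omega(a)}$.
Let $\cN(Q)$ be the Serre subcategory of representations on which all
oriented cycles of weight $\le0$ act nilpotently. Traces of cycles generate
the invariants [11]. So these are the representations which tend to $0$ in
the affine quotient as $t\to0$. In bounded dimension it suffices to require
that the cycles of weight $\le0$ and of bounded length have trace zero. If all
weights are zero, $\cN(Q)$ consists of the nilpotent representations.

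The covering quiver $\widetilde Q$ has vertices $(i,n)$ and an arrow
$(i,n)\to(j,n+\omega(a))$ for each $a:i\to j$. Its stable representations, up
to shift, are the $\Gm$-fixed stable representations of $Q$ [12].

Fix integral bilinear forms $\chi_n$ $(n\in\Z)$ on $\Z^I$, almost all zero,
and put $\chi=\sum\chi_n$. A system $S$ is {\it admissible} if the numbers
$$e_n(x,y)=\delta_{xy}\delta_{n0}-\chi_n(\gamma_x,\gamma_y)$$
are nonnegative for all $x,y\in S$. For a finite $\Sigma\subset S$ let
$Q_\Sigma$ be the quiver with vertex set $\Sigma$ and $e_n(x,y)$ arrows
$x\to y$ of weight $n$. Its Euler form is the pull-back of $\chi$.

We give $Q_\Sigma$ a structure over $K=k(\Sigma)$, the field of definition of
the set $\Sigma$. Take a semisimple $K$-algebra $D$ whose blocks over
$\Omega$ are indexed by $\Sigma$ and have the given Brauer classes. Take a
graded $D$-bimodule $H$ with multiplicities $e_n(x,y)$. It exists because the
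index of the difference of the classes at $x$ and $y$ divides $e_n(x,y)$. The
pair $(D,H)$ is unique up to Morita equivalence. We regard representations of
$Q_\Sigma$ as modules over $D\langle H\rangle$.

Now fix also a linear function $\theta$ on $\Z^I$. Let $\Phi(S)$ be the set
of pairs $(\Sigma,U)$, where $U$ is the isoclass of a $\theta$-stable object
of $\cN(Q_\Sigma)$ which is nonzero at every vertex. We give this pair the
vector $\sum(\dim U_x)\gamma_x$ and the Brauer class of $U$. Then $\Phi(S)$
is a system: each coordinate of the vector is the dimension of
$P\otimes_DU$ for a $D$-module $P$ defined over $K$. Up to isomorphism
$\Phi(S)$ depends only on the isomorphism class of $S$. We denote by
$\Phi'(S)$ its part where $\sum\dim U_x\ge2$.

We apply this construction in two situations.

(A) $S$ consists of $\theta_0$-stable modules over a quiver with relations,
and the $\theta_0$-semistable modules satisfy (5). We put $\chi_0=\chi$ and
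$\chi_n=0$ for $n\ne0$. The category $\mathcal A_\Sigma$ consists of the
iterated extensions of members of $\Sigma$.

(B) $Q$ is a weighted quiver and $\theta_0$ is integral. The system $S$
consists of $\theta_0$-stable representations of $\widetilde Q$, no two of
which are shifts of each other. We let $\chi_n(\gamma,\gamma')$ be the Euler
form of $\widetilde Q$ on $\gamma$ and the shift of $\gamma'$ by $n$. The
category $\mathcal A_\Sigma$ consists of the $\theta_0$-semistable
representations of $Q$ whose limit in the moduli space, as $t\to0$, exists
and is a direct sum of members of $\Sigma$.

In both cases $e_n(x,y)$ is the dimension of the part of weight $n$ of
$\Ext^1(x,y)$, so $S$ is admissible.

\begin{lemma}
In both cases there is an exact equivalence
$\cN(Q_\Sigma)\to\mathcal A_\Sigma$, defined over $k(\Sigma)$, which takes
the simple representation at $x$ to $x$.
\end{lemma}
\begin{proof}
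Choose a module $T$ over $K=k(\Sigma)$ which over $\Omega$ is a sum of
members of $\Sigma$, all of them occurring. We may take $D=\End T$ and
$H=\Ext^1(T,T)^*$, with the appropriate conventions for sides.

(A) The universal self-extension of $T$ is a deformation over $D\oplus H$.
Since $\Ext^2(T,T)=0$, it lifts successively to all the algebras
$D\langle H\rangle/(H^n)$. Tensoring with these deformations gives an exact
functor on nilpotent modules. It is bijective on $\Hom$ and $\Ext^1$ between
simple objects, and $\Ext^2$ vanishes on both sides. By the five lemma and
induction on length it is bijective on all $\Hom$ and $\Ext^1$. So it is an
equivalence onto $\mathcal A_\Sigma$.

(B) Take $T$ graded. Represent $\Ext^1(T,T)$ by a graded $D$-bimodule
complement to the coboundaries in the space of all representations of $Q$ on
$T$. This gives an exact functor $U\mapsto T\otimes_DU$, in which the maps of
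$T$ are perturbed by a term linear in the maps of $U$. The functor commutes
with $\Gm$ up to the isomorphisms given by the grading.

Fix $m=\underline{\dim}\,U$. Let $N$ be the representation space of
$Q_\Sigma$, and let $Y$ be that of $Q$, with its base change group $GL$. The
point $0\in N$ goes to $T_m=\bigoplus x^{m_x}$, whose stabilizer is $GL(m)$.
Choose a $\Gm$-homogeneous semi-invariant defining semistability which does
not vanish at $T_m$, and replace $Y$ and $N$ by the affine open sets where it
is nonzero. Then the orbit of $T_m$ is closed. The map
$GL\times^{GL(m)}N\to Y$ is \'etale and injective along this orbit.

By Luna's fundamental lemma [13], the map of quotients
$N/\!/GL(m)\to Y/\!/GL$ is \'etale near $0$, and there the map of quotient
stacks is its base change. The neighbourhood of $0$ may be taken
$\Gm$-invariant, so it contains all points tending to $0$. An equivariant map
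which is \'etale at a fixed point identifies the schemes of points tending to
this point and to its image. Indeed, their coordinate rings are positively
graded and have the same completions. So our functor from $\cN(Q_\Sigma)$ to
$\mathcal A_\Sigma$ is bijective on isoclasses and on automorphism groups.
Applying this to direct sums, we see that it is fully faithful.
\end{proof}

\pg Let $\gamma$ be an indivisible vector. We call its ray {\it imaginary},
for a given form $\chi$, if $\chi(\gamma,\gamma)\le0$. Take a weighted quiver
$Q'$ whose vertices are assigned positive multiples of $\gamma$, and whose
Euler form is the pull-back of $\chi$. The simple objects of $\cN(Q')$ form a
system on the ray. We call such systems {\it basic}. The part of a basic
system at $\gamma$ itself consists of one-dimensional representations, so it
is a sum of affine spaces.

Consider systems with vectors $\gamma,2\gamma,\dots,h\gamma$. Such a system
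is {\it bounded} if for each $j$ its part at $j\gamma$ has dimension at most
$1-\chi(j\gamma,j\gamma)$, and every component of this dimension is
birational, with its Brauer class, to a component at $j\gamma$ of a basic
system. It is {\it virtually basic} if it is bounded and its class in the
Grothendieck group of bounded systems is an integral combination of basic
ones.

If two of the systems $S$, $S'$, $S+S'$ are virtually basic, so is the third.
The property is also preserved by linear maps of dimension vectors which
preserve the form and send nonzero vectors to nonzero vectors. We allow such
a map $\pi$ to be applied to the vectors of $\Phi(S)$.

For the argument of $\Phi$ these notions refer to $\chi_0$, and for its value
they refer to $\chi$. On a ray which is not imaginary, an admissible system
has at most one point, and this point has $\chi_0(\gamma_x,\gamma_x)=1$. We
call it a {\it real point} and attach to it the quiver with one vertex and no
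arrows.

\begin{lemma}
1) Let $B$ be an admissible sum of basic systems and real points, with
quivers $Q^j$. Then $\Phi(B)$ is the system of $\theta$-stable objects of
$\cN(Q')$ for a weighted quiver $Q'$. The vertices of $Q'$ are those of the
$Q^j$, and its Euler form is the pull-back of $\chi$.

2) Let $S$ be admissible and virtually basic on every imaginary ray. Fix an
imaginary ray for the values of $\Phi$. Suppose that $\Phi(B)$ is virtually
basic on it for every $B$ as in 1) supported on the rays which meet $S$. Then
so is $\Phi(S)$. The same holds for $\Phi'$.
\end{lemma}
\begin{proof}
1) Start from the disjoint union of the $Q^j$. Call the weights of its arrows
{\it inner}, and give these arrows {\it outer} weight $0$. For vertices $v$,
$w$ with vectors $\gamma_v$, $\gamma_w$ add $-\chi_n(\gamma_v,\gamma_w)$ new
arrows $v\to w$ of outer weight $n$, except when $n=0$ and $v$, $w$ belong to
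the same $Q^j$. These numbers are nonnegative by admissibility. Let $Q'$ be
the resulting quiver.

Apply Lemma~6(B) to $B$, with the outer weights and $\theta_0=0$. It
identifies $\Phi(B)$ with the $\theta$-stable representations of $Q'$ whose
limit exists and is a sum of members of $B$. This condition says that all
cycles have trace zero, except possibly those of two kinds: cycles of
positive outer weight, and cycles of old arrows with positive inner weight.
Give the new arrows inner weight $-c$, and let the final weight be $c^2$
times the outer weight plus the inner weight. For large $c$, a cycle of
bounded length is of one of the two kinds exactly when its final weight is
positive. So in bounded dimension our condition defines $\cN(Q')$.

2) Keep the real points of $S$ fixed and vary the rest among bounded systems
on the same rays. We first show that the values of $\Phi$ are bounded. The
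stable representations of $Q_\Sigma$ with vector $\alpha$ depend on
$1-\chi(\alpha,\alpha)$ parameters. The quiver has
$l=\sum_{x\in\Sigma}(1-\chi_0(\gamma_x,\gamma_x))$ loops of weight $0$. They
have trace zero on $\cN(Q_\Sigma)$, and adding scalars to them preserves
stability. So $U$ depends on at most $1-\chi(\alpha,\alpha)-l$ parameters.
The set $\Sigma$ depends on at most $l$ parameters. This gives the required
bound. Equality is possible only if each $x\in\Sigma$ is a real point or a
generic point of a component of the maximal allowed dimension. In that case
$(\Sigma,U)$ is also a point of some $\Phi(B)$, which is bounded by
hypothesis.

So (1) holds in the Grothendieck group of bounded systems. Write
$S+B+Z\cong B'+Z$, where $Z$ is bounded, $B$ is a sum of basic systems, and
$B'$ is such a sum together with the real points. Then
$[\Phi(S+jB)]=[\Phi(B'+(j-1)B)]$ for $j\ge1$. By (1) again, $[\Phi(S)]$ is an
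integral combination of these classes. The proof for $\Phi'$ is the same.
\end{proof}

\pg We can now describe the systems of stable modules.

\begin{proposition}
Let $\gamma$ span an imaginary ray, and let $\theta(\gamma)=0$. The
$\theta$-stable objects with dimension vectors $\gamma,\dots,h\gamma$ form a
virtually basic system in each of the following categories:

1) $\cN(Q)$, for any weighted quiver $Q$;

2) graded $\Pi$-modules, if $Q$ has no oriented cycles and $\theta$ is
decreasing.
\end{proposition}
\begin{proof}
Put $\alpha=h\gamma$. We use induction on $N=|\alpha|$, first for all
instances of 1) and then for 2). Let $S_\theta$ be the system of
$\theta$-stable objects with vectors at most $\alpha$.

Let $\theta_1$ be near $\theta$, with $\theta_1(\gamma)=0$. A module on our
ray is $\theta_1$-stable exactly when it is $\theta$-semistable and is
$\theta_1$-stable within the category of $\theta$-semistable modules. Form
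$\Phi$ with the function $\theta_1$. By Lemma~6(A), on our ray
\begin{equation}
S_{\theta_1}\cong\Phi(S_\theta)=S_\theta+\Phi'(S_\theta).
\end{equation}
The last term involves only the part of $S_\theta$ with vectors less than
$\alpha$, which is virtually basic by induction. On our ray we also have
$\Phi(B)=B+\Phi'(B)$. So Lemma~7 gives the following rule.

\smallskip
{\it If 1) is known for the quivers $Q'$ of Lemma~7, with the function
$\theta_1$, in the dimension vectors lying over $\gamma,\dots,h\gamma$, then
the assertions for $\theta$ and $\theta_1$ are equivalent.}
\smallskip

These dimension vectors of $Q'$ have total dimension at most $N$. Equality
occurs only if they lie over $\alpha$ and all vertices of their support are
assigned unit vectors. Then $\theta$ vanishes on the support of $\alpha$.

We prove 1). We may assume that $Q$ is the support of $\alpha$. By the rule
and induction, the truth of the assertion is locally constant on the set of
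nonzero $\theta$ with $\theta(\gamma)=0$.

a) $Q$ has no oriented cycles and no multiple arrows. Since $\gamma$ is
imaginary, $Q$ has at least three vertices. So the set of nonzero $\theta$
with $\theta(\gamma)=0$ is connected. If $\theta$ is positive at a sink, the
system is empty. Hence the assertion holds for all $\theta\ne0$. For
$\theta=0$ the system is also empty.

b) $Q$ is arbitrary, $\theta$ is integral, and the only vectors at most
$\alpha$ on which $\theta$ vanishes are multiples of $\gamma$. Replace the
weights $\omega$ by $c\omega-\omega_1$, where $\omega_1$ takes distinct
positive values and $c$ is large. This does not change $\cN(Q)$ in dimension
at most $N$. Now parallel arrows have different weights, and no cycle of
length at most $N$ has weight $0$. So all subquivers of $\widetilde Q$ with
at most $N$ vertices satisfy a).

Let $S$ consist of the $\theta$-stable representations of $\widetilde Q$
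which lie over $\gamma,\dots,h\gamma$ and have lowest degree $0$. By a) it is
virtually basic on every imaginary ray. The moduli space of semistable
representations is projective over the affine quotient [6]. So a semistable
representation lies in $\cN(Q)$ exactly when it has a limit which is a sum of
members of $S$. By Lemma~6(B) we have $S_\theta\cong\Phi(S)$, where $\Phi$ is
formed with the zero function and $\pi$ forgets the grading. All vertices of
the quivers $Q'$ are sent by $\pi$ to multiples of $\gamma$. So each
$\Phi(B)$ is basic by definition, and Lemma~7 applies.

c) $\theta\ne0$ is arbitrary. There is a nearby $\theta_1$ of which a
positive multiple satisfies b). The assertion follows by local constancy.

d) $\theta=0$. If $Q$ has one vertex, this is b). Otherwise take $\theta_1$
as in b); it is nonzero at every vertex. The vectors of $Q'$ of total
dimension $N$ are then covered by c), and the rule applies.

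We prove 2). Since 1) is now known in full, the rule and (5) show that the
truth of the assertion is constant on the convex set of decreasing $\theta$
with $\theta(\gamma)=0$. If $\gamma$ is supported over one vertex of $Q$, all
arrows act as zero and the system is empty. Otherwise let $(i,n)$ be a sink
of the support of $\gamma$; it exists because $Q$ has no oriented cycles. Put
$\theta_{i,l}=c-l$ and $\theta_{j,l}=c'-l$ for $j\ne i$, where $c>n$ and $c'$
is determined by $\theta(\gamma)=0$. Each module on the ray has a simple
submodule with $\theta>0$. So for this $\theta$ the system is empty.
\end{proof}

\begin{corollary}
Let $Q$ be any quiver, $\alpha$ indivisible, and $d=\dim F_\alpha$. Then
$F_\alpha+C+Z\cong C'+Z$, where $C$, $C'$ are sums of affine spaces and $C$,
$Z$ are dominated by $\A^d$.
\end{corollary}
\begin{proof}
Let $t\in\Gm$ multiply each $a$ by $t$ and each $a^*$ by $t^{-1}$. Cycles of
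degree $0$ contain no arrows $a^*$. So this action contracts the affine
quotient, over which $F(\beta)$ is projective, and all limits exist. The
fixed points are stable graded modules over the preprojective algebra of the
covering $\widetilde Q$ for the weights $\omega=1$. This quiver has no
oriented cycles, and the dimension vectors remain indivisible.

By [10], $F_\alpha$ is piecewise a sum of products $Y\times\A^u$, where $Y$
runs over the nonempty moduli spaces of these fixed modules. The number $u$
is constant on $Y$, since by (5) it is given by Euler forms. We can make
$\theta$ decreasing without changing $Y$. So either $Y$ is a real point, or
Proposition~8 with $h=1$ gives the required relation for $Y$, with $\dim Y$
in place of $d$. Multiply these relations by $\A^u$ and add them.
\end{proof}

\pg We recall that $\ind_\alpha Q$ is nonempty exactly when $\alpha$ is a
positive root. In that case the number of absolutely indecomposable
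representations of dimension vector $\alpha$ over $\mathbb{F}_q$ is a monic
polynomial $a_\alpha(q)=\sum c_iq^i\in\Z[q]$ of degree
$d=1-\chi_Q(\alpha,\alpha)$ [2]. Its coefficients are nonnegative [9, 14].
Put
$$\A(\alpha)=c_0\A^0+c_1\A^1+\dots+c_d\A^d.$$

\begin{theorem}
Let $k$ be an algebraically closed field of characteristic $0$, $Q$ a finite
quiver and $\alpha$ an indivisible positive root.

1) If some coordinate of $\alpha$ equals $1$, then $\ind_\alpha Q$ is
piecewise isomorphic to $\A(\alpha)$.

2) In all cases $[\ind_\alpha Q]=a_\alpha(\LL)$ in $K_0(\mathrm{Var}_k)$.
Equivalently, $\ind_\alpha Q+\A^N$ is piecewise isomorphic to
$\A(\alpha)+\A^N$ for some $N$.
\end{theorem}
\begin{proof}
By Corollaries 5 and 8 we have $\ind_\alpha Q+C\equiv C'$. This relation is
defined over a finitely generated subring of $k$, so it can be reduced to a
finite field. Automorphism groups of representations are connected. Hence, by
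Lang's theorem, the $\mathbb{F}_q$-points of $\ind_\alpha Q$ are the
isoclasses of absolutely indecomposable representations. Counting points over
all extensions of the finite field gives $C'\cong C+\A(\alpha)$. So
$$F_\alpha+(C+Z)\cong\A(\alpha)+(C+Z).$$
In particular $\dim F_\alpha=d$, and $C+Z$ is dominated by
$\A(\alpha)\supset\A^d$. By Lemma~1, $F_\alpha\cong\A(\alpha)$ for every
generic $\eta$.

Now 1) follows from Corollary~4 and Lemma~1. Statement 2) follows from
Corollary~5, since every $k$-set embeds in an affine space.
\end{proof}

A quiver is {\it linearly marked} [1] if the space at each vertex is equipped
with a flag of subspaces of prescribed length. The arrows are arbitrary
linear maps, and morphisms preserve the flags.

\begin{corollary}
Fix the dimensions of all spaces and subspaces for a linearly marked quiver.
If one of them equals $1$, the set of isoclasses of indecomposables is
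piecewise isomorphic to a finite sum of affine spaces. If they have greatest
common divisor $1$, the same is true after adding one affine space.
\end{corollary}
\begin{proof}
Replace each flag by a chain of arrows directed towards its vertex. In an
indecomposable representation which is not supported on the new vertices,
these arrows are injective. So the theorem applies to the enlarged quiver.
\end{proof}

\begin{remark}
For indivisible $\alpha$ an indecomposable $M$ is defined over the field of
definition of its isoclass. Indeed, the least $r$ for which $M^r$ descends is
the degree of a division algebra acting on the descended representation, and
so $r$ divides every $\alpha_i$. Thus in case 1) there is a constructible map
from $\A(\alpha)$ to the space of matrices which lists every indecomposable
exactly once. It is regular on each of finitely many locally closed pieces.
We do not claim that it is regular on whole cells.
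\end{remark}

\bigskip
\noindent{\large\bf Appendix}
\smallskip

We add some comments on the conjectures and on the origin of the methods.

The conjecture in [1] asks for generating affine subspaces whose dimension is
bounded independently of the dimension vector, and its author warned that
this might be too strong. If generating means substituting square matrices
for the parameters, it is too strong. For the Kronecker quiver with three
arrows the vector $(m,m+1)$ is indivisible, so nothing is gained by
substitution, while the indecomposables depend on $m^2+m$ parameters. Kac's
conjecture is the natural modification for quivers. For divisible vectors it
contains a well-known problem: for two loops and dimension $m$ it implies the
rationality of the space of pairs of $m\times m$ matrices up to conjugation.
As far as we know, this is open for $m\ge5$.

The positivity of $a_\alpha(q)$ was proved by Crawley-Boevey and Van den
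Bergh [9] for indivisible vectors, and by Hausel, Letellier and
Rodriguez-Villegas [14] in general. These proofs are cohomological. Kinser
and Weist [15] constructed cells of indecomposables, with linear normal
forms, and obtained complete lists for certain roots. The case where all
coordinates equal $1$ is governed by the Tutte polynomial; see [16].
Schofield [17] proved rationality of the moduli space for an indivisible
Schur root, which accounts birationally for the largest cell. Wyss [18] and
Mozgovoy [19] studied the classes of Nakajima varieties and of their fixed
loci with $\LL$ inverted. Borisov [20] showed that inverting $\LL$ loses
information, and that equality of classes does not imply piecewise
isomorphism. This is why we control dimensions and birational types
throughout.

The reduction in Section~2 follows the pattern of Belitski\u{\i}'s algorithm,
as developed by Sergeichuk [21]. It replaces the Fourier transform over
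finite fields which Kac used to change the orientation of a quiver. That the
two varieties of Lemma~3 are birational was proved by Krashen [22]. The
passage to graded modules in Section~4 was suggested by Simpson's iterated
modifications of bundles with connection [23]. The use of decreasing $\theta$
comes from the theory of holomorphic chains [24]. Part a) of the proof of
Proposition~5 adapts Nakajima's appendix to [9]. Sections 6--8 combine local
quivers [11] and torus localization [12] with an induction modelled on the
perturbation of scattering diagrams [25].

The extra cell in Theorem~9 comes only from Proposition~5. It could be
removed for all indivisible $\alpha$ if the following were true.

\smallskip
\noindent{\bf Conjecture.} {\it For every coprime problem,
$\ind(E,V)\sim\ind(E,V^*)$.}

\bigskip
\centerline{\large\bf References}

\begin{enumerate}\itemsep0mm
\item Roiter A.V.: Representations of marked quivers, arXiv:math/0112158.

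\item Kac V.G.: Root systems, representations of quivers and invariant
theory, {\it Lecture Notes Math.} {\bf 996} (1983), 74--108.

\item Poizat B.: Une th\'eorie de Galois imaginaire, {\it J. Symbolic Logic}
{\bf 48} (1983), 1151--1170.

\item De Mari F., Procesi C., Shayman M.A.: Hessenberg varieties,
{\it Trans. Amer. Math. Soc.} {\bf 332} (1992), 529--534.

\item Crawley-Boevey W.: On the exceptional fibres of Kleinian singularities,
{\it Amer. J. Math.} {\bf 122} (2000), 1027--1037.

\item King A.D.: Moduli of representations of finite-dimensional algebras,
{\it Quart. J. Math. Oxford} {\bf 45} (1994), 515--530.

\item Nicaise J., Ottem J.C.: A refinement of the motivic volume, and
specialization of birational types, arXiv:2004.08161.

\item Burke A.: Involution on the graded Grothendieck ring of varieties and
$\mathbb{D}$-singularities, arXiv:2508.17587.

\item Crawley-Boevey W., Van den Bergh M.: Absolutely indecomposable
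representations and Kac--Moody Lie algebras (with an appendix by
H.~Nakajima), {\it Invent. Math.} {\bf 155} (2004), 537--559.

\item Bia{\l}ynicki-Birula A.: Some theorems on actions of algebraic groups,
{\it Ann. of Math.} {\bf 98} (1973), 480--497.

\item Le Bruyn L., Procesi C.: Semisimple representations of quivers,
{\it Trans. Amer. Math. Soc.} {\bf 317} (1990), 585--598.

\item Weist T.: Localization in quiver moduli spaces, {\it Represent. Theory}
{\bf 17} (2013), 382--425.

\item Luna D.: Slices \'etales, {\it M\'em. Soc. Math. France} {\bf 33}
(1973), 81--105.

\item Hausel T., Letellier E., Rodriguez-Villegas F.: Positivity for Kac
polynomials and DT-invariants of quivers, {\it Ann. of Math.} {\bf 177}
(2013), 1147--1168.

\item Kinser R., Weist T.: Tree normal forms for quiver representations,
{\it Doc. Math.} {\bf 24} (2019), 1245--1294.

\item Abdelgadir T., Mellit A., Rodriguez-Villegas F.: The Tutte polynomial
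and toric Nakajima quiver varieties, arXiv:1910.01633.

\item Schofield A.: Birational classification of moduli spaces of
representations of quivers, {\it Indag. Math.} {\bf 12} (2001), 407--432.

\item Wyss D.: Motivic classes of Nakajima quiver varieties,
arXiv:1603.03200.

\item Mozgovoy S.: Translation quiver varieties, arXiv:1911.01788.

\item Borisov L.: The class of the affine line is a zero divisor in the
Grothendieck ring, {\it J. Algebraic Geom.} {\bf 27} (2018), 203--209.

\item Sergeichuk V.V.: Canonical matrices for linear matrix problems,
{\it Linear Algebra Appl.} {\bf 317} (2000), 53--102.

\item Krashen D.: Birational isomorphisms between generalized Severi--Brauer
varieties, arXiv:math/0203117.

\item Simpson C.: Iterated destabilizing modifications for vector bundles
with connection, {\it Contemp. Math.} {\bf 522} (2010), 183--206.

\item Garc\'{\i}a-Prada O., Heinloth J., Schmitt A.: On the motives of moduli
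of chains and Higgs bundles, {\it J. Eur. Math. Soc.} {\bf 16} (2014),
2617--2668.

\item Gross M., Pandharipande R., Siebert B.: The tropical vertex,
{\it Duke Math. J.} {\bf 153} (2010), 297--362.
\end{enumerate}

\end{document}
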